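# A Limit Theorem for Partially Transposed Random States at the Edge

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

The subject of this paper is the extreme eigenvalues of the partial transpose of a random quantum state. We prove that they obey the Tracy–Widom law, whatever the relative size of the two subsystems, and that they converge to the Airy$_2$ line ensemble when the dimension of the environment is varied. This determines the critical window in which a random state acquires a positive partial transpose.

The transition was located, to leading order, by Aubrun [Au] and by Banica and Nechita [BN]. The Tracy–Widom law was predicted in 2012 by Bhosale, Tomsovic and Lakshminarayan [BTL], from a Gaussian model and numerical experiments. We know of no earlier proof in any regime of the dimensions. Our argument adapts the method which Jeong and Sodin [JS], following Okounkov [Ok] and Feldheim–Sodin [FS], applied to random partitions. It needs neither independent entries nor a formula for the joint law of the eigenvalues.

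### 1.1 Random states and partial transposition

#### 1.1.1 Induced states

Let $2\le n\le d$ and $N=dn$. Let $G^t_{\nu i}$ ($t\ge1$, $\nu\in[d]$, $i\in[n]$) be independent standard complex Gaussian variables. Define two matrices on $\mathbb C^d\otimes\mathbb C^n$:
$$
W_p(\nu i,\nu' i')=\sum_{t\le p}G^t_{\nu i}\overline{G^t_{\nu' i'}},\qquad M_p(\nu i,\nu' i')=\frac1N\,W_p(\nu i',\nu' i).
$$
The state $\omega_p=W_p/\operatorname{tr}W_p$ has the law of the reduction of a uniformly random pure state on $\mathbb C^d\otimes\mathbb C^n\otimes\mathbb C^p$ to the first two factors. Its partial transpose is $M_p/\operatorname{tr}M_p$. The state is called *PPT* if $M_p\ge0$, and a state which is not PPT is entangled [Pe]. Transposing the other factor gives the same spectrum, so the assumption $n\le d$ is no restriction.

#### 1.1.2 The limit shape

Put $\varepsilon=1/n$ and, for $c>0$,
$$
R_c(u)=\frac{c(1+u)}{1-\varepsilon^2u^2},\qquad K_c(u)=\frac1u+R_c(u).
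$$
Let $\mu_c$ be the law of $\varepsilon(X_+-X_-)$, where $X_\pm$ are freely independent free Poisson variables of rates $cn(n\pm1)/2$. Its $R$-transform is $R_c$, so its Cauchy transform $u(x)=\int(x-y)^{-1}d\mu_c(y)$ solves $K_c(u)=x$.

For fixed $n$ and $p/N\to c$, this is the limiting spectral distribution of $M_p$ [BN]. For $n=d$ the limit is a shifted semicircle, and the extreme eigenvalues converge to its endpoints [Au]. Further regimes are studied in [FŚ, SLKV].

By Lemma 3.1 below, $K_c$ has one critical point $u_-$ in $(-n,0)$ and one, $u_+$, in $(0,n)$. For $\sigma=\pm$ set
$$
E_\sigma(c)=K_c(u_\sigma),\qquad s_\sigma=|K_c''(u_\sigma)/2|^{1/3}.
$$

#### 1.1.3 The Airy processes

The Airy$_2$ line ensemble $(\mathcal A_i(\tau))_{i\ge1,\tau\in\mathbb R}$ is the stationary decreasing family of curves which is determinantal with the extended Airy kernel [PS, Jo]. The Airy$_1$ point process is the edge limit of the Gaussian Orthogonal Ensemble. We write $F_2$ and $F_1$ for the Tracy–Widom distribution functions of their top points [TW].

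### 1.2 The main statement

Throughout, $N\to\infty$, the dimensions $2\le n\le d$ are otherwise arbitrary, and $c=p/N$ stays in a compact subset of $(1/4,\infty)$.

Let $\lambda_i^+(M)$ and $\lambda_i^-(M)$ be the $i$-th largest and the $i$-th smallest eigenvalue of $M$. We let the environment decay by deleting terms from the sum which defines $W_p$. With $u_\sigma,s_\sigma$ evaluated at $c$, put
$$
p^\sigma(\tau)=\big\lfloor p-2c\,u_\sigma^2s_\sigma^2N^{2/3}\tau\big\rfloor,\qquad
y_i^\sigma(\tau)=\frac{\sigma N^{2/3}}{s_\sigma}\Big(\lambda^\sigma_i(M_{p^\sigma(\tau)})-E_\sigma\big(p^\sigma(\tau)/N\big)\Big).
\tag{1.1}
$$

**Theorem 1.** *The finite-dimensional distributions of the pair $(y^+,y^-)$ converge to those of two independent Airy$_2$ line ensembles.*

The smallest eigenvalue at $\tau=0$ gives the profile of the transition.

**Corollary 1.1.** *Let $c_*=2+2\sqrt{1-n^{-2}}$ and $\xi\in\mathbb R$. If*
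$$
p=c_*N+(\xi+o(1))\Big(\frac{c_*^4}{2c_*-4}\Big)^{1/3}N^{1/3},
$$
*then $\mathbb P(\omega_p\text{ is PPT})\to F_2(\xi)$.*

*Proof.* Since $c_*^2=4(c_*-\varepsilon^2)$, we have $K_{c_*}(u)=(1+c_*u/2)^2/(u(1-\varepsilon^2u^2))$. Hence, at $c=c_*$,
$$
u_-=-2/c_*,\qquad E_-=0,\qquad s_-^3=\frac{c_*^4}{16(c_*-2)},\qquad \frac{dE_-}{dc}=\partial_cK_c(u_-)=\frac12 .
$$
The state is PPT if and only if $y_1^-(0)\le N^{2/3}E_-(c)/s_-$, and the right-hand side tends to $\xi$. ∎

We also prove a version for real states.

**Theorem 1$^\#$.** *If the $G^t_{\nu i}$ are real standard Gaussian variables, then $(y^+(0),y^-(0))$ converges to a pair of independent Airy$_1$ point processes, and Corollary 1.1 holds with $F_1$ in place of $F_2$.*

**Remark 1.2.** If $n^2/d\to\infty$, the window is $p=4N+4\xi N^{1/3}$. At $p=4N$, the fraction of states which are not PPT then tends to $1-F_2(0)\approx3.1\%$ in the complex case and to $1-F_1(0)\approx16.8\%$ in the real case.

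#### 1.2.1 Strategy of the proof

The method of [JS] has three steps.

1. Test the spectrum with Chebyshev polynomials, of degree about the square root of the power which would resolve the edge.
2. Reduce the resulting count of permutations to irreducible ones, and sort these into topological classes, called diagrams.
3. Match the dominant diagrams with those of a Gaussian matrix.

Two new difficulties arise here. First, $\mu_c$ is not a semicircle, and at its lower edge the terms have no definite sign. We therefore sum each class in closed form and estimate the sum on a contour. Second, each term is weighted by two families of loops, one for each tensor factor. We draw the diagrams for the larger factor, and control the smaller one by a transfer operator and by the Euler characteristic of a second surface.

#### 1.2.2 Plan of the paper

Section 2 collects the facts about Gaussian matrices which we use. Section 3 reduces Theorem 1 to Proposition 3.3, a statement about cumulants. The combinatorial constructions are in Section 4. Proposition 3.3 and Theorem 1$^\#$ are proved in Section 5.

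The positive constants $C,\delta$ may depend on the compact range of $c$ and on the fixed parameters $k,\alpha_j,\tau_j$ below, but not on $n$, $d$ or $p$.

## 2 Parallel results in random matrix theory

### 2.1 The Gaussian ensembles

Let $H(t)$ be the stationary Gaussian process of $N\times N$ Hermitian matrices with
$$
\mathbb E\,H_{ij}(t)\overline{H_{i'j'}(t')}=N^{-1}e^{-|t-t'|}\delta_{ii'}\delta_{jj'}.
$$
The finite-dimensional distributions of $N^{2/3}\big(\lambda_i^+(H(N^{-1/3}\tau))-2\big)$ converge to those of $\mathcal A$; see [FNH, Jo]. For the real symmetric Gaussian matrix with covariance $N^{-1}(\delta_{ii'}\delta_{jj'}+\delta_{ij'}\delta_{ji'})$, the same scaling at a single time gives the Airy$_1$ process [TW].

The number of points $\mathcal A_i(\tau)$ in a half-line $[x,\infty)$ has exponential moments, since at a fixed time the kernel is Hermitian and of trace class there. The same holds for Airy$_1$. Indeed, by the decimation identity of [FR], its count can be coupled to be at most one plus twice the Airy$_2$ count.

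### 2.2 Moments and diagrams

Soshnikov [Sos] obtained the Airy limit for Wigner matrices from traces of powers of order $N^{2/3}$. Chebyshev polynomials of degree of order $N^{1/3}$ remove the tree-like parts of the paths and leave a sum over trivalent diagrams [FS]. In the time-dependent setting of [So, JS], an edge of length $l$ between times $\tau$ and $\tau'$ has weight $e^{-l|\tau-\tau'|}$. Liu and Zou [LZ] recently extended this approach to inhomogeneous matrices with independent entries.

We meet the same sum after a Laplace transform in the lengths. In that form it goes back to Kontsevich [Ko] and Okounkov [Ok].

## 3 Spectra and mixed moments

### 3.1 Properties of the limit shape

For two complex numbers $u,u'$ put $v=u/(1-\varepsilon^2u^2)$, define $v'$ likewise, and set
$$
a=c\,vv',\qquad b=\varepsilon^2c\,vv'(u+u'+uu'),\qquad \chi=\chi_c(u,u')=a+b.
\tag{3.1}
$$
Direct computation gives
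$$
\chi=c\,vv'\big[(1-\varepsilon^2)+\varepsilon^2(1+u)(1+u')\big]=c\,uu'\sum_\pm\frac{(1\pm\varepsilon)/2}{(1\mp\varepsilon u)(1\mp\varepsilon u')},
\tag{3.2}
$$
$$
1-\chi=-uu'\,\frac{K_c(u)-K_c(u')}{u-u'}.
\tag{3.3}
$$
Write $[E_-,E_+]=[x_0-h,x_0+h]$, and let $\Gamma_\theta(c)$ be the ellipse $\{x_0+h\cos(\varphi+i\theta):|\varphi|\le\pi\}$.

**Lemma 3.1.**

1. *The critical points $u_\pm$ exist and are unique, $\sigma K_c''(u_\sigma)>0$, and $|u_\sigma|,s_\sigma\in[\delta,C]$. The measure $\mu_c$ is supported on $[E_-,E_+]$, with density at most $C\sqrt{(E_+-x)(x-E_-)}$. For small $w\notin(-\infty,0]$,*
$$
u(E_\sigma+\sigma s_\sigma w)=u_\sigma-\sigma\sqrt w/s_\sigma+O(|w|).
\tag{3.4}
$$
2. *Let $u,u'$ be the Cauchy transforms of $\mu_c,\mu_{c'}$ at points outside the respective intervals, and form (3.1) with $c\wedge c'$ in place of $c$. Then*
$$
|u|\le C,\qquad |1-\varepsilon^2u^2|\ge\delta,\qquad |b|\le1-\delta,\qquad|\chi|<1.
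$$
*If the points lie on $\Gamma_\theta(c)$ and $\Gamma_\theta(c')$, where $0<\theta\le1$, then also $|u|\ge\delta$ and $|\chi|\le1-\delta\theta$.*

*Proof.* Suppose that $\chi_c(u,\bar u)\le1$. The second form in (3.2) gives $c|u|^2\le(1+|u|/2)^2$, so $u$ is bounded because $c>1/4$. The first form shows that $v$ is bounded, and then so is $(1-\varepsilon^2u^2)^{-1}=1+\varepsilon^2uv$.

For real $u\in(-n,n)$, the function $\chi_c(u,u)$ has derivative $cu\sum_\pm(1\pm\varepsilon)(1\mp\varepsilon u)^{-3}$. It increases from $0$ to $\infty$ as $u$ moves from $0$ to either endpoint. Since $u^2K_c'(u)=\chi_c(u,u)-1$, the claims about $u_\sigma$ and $s_\sigma$ follow.

The Cauchy transform is the branch of $K_c^{-1}$ which vanishes at infinity. It therefore continues analytically, with real values, along $(E_+,\infty)$ and $(-\infty,E_-)$. This locates the support. Inverting $K_c$ near $u_\sigma$ gives (3.4).

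Taking $u=u(x)$ and $u'=\bar u$ in (3.3), we get
$$
1-\chi_c(u,\bar u)=|u|^2\Big/\int|x-y|^{-2}d\mu_c(y)>0.
\tag{3.5}
$$
Thus the bounds of the first paragraph apply to $u(x)$. In particular the density is bounded. Together with (3.4), and the fact that $\mu_c$ has variance $c$, this gives the stated bound on the density.

On $\Gamma_\theta$ the integral in (3.5) is at most $C/\theta$, by comparison with the semicircle. Also $1/u=x-R_c(u)$ is bounded there. So $\chi_c(u,\bar u)\le1-\delta\theta$. The bounds on $\chi$ now follow from the first form in (3.2) and the Cauchy–Schwarz inequality.

Finally, put $X=(1-\varepsilon^2)c|v|^2$ and $Y=\varepsilon^2c|v|^2|1+u|^2$, and define $X',Y'$ from $u',c'$. Then $X+Y\le1$ and $Y\le CX$. We have $b=\varepsilon^2(c\wedge c')vv'[(1+u)(1+u')-1]$ and $\varepsilon^2\le(1-\varepsilon^2)/3$. Hence $|b|^2\le(X/3+Y)(X'/3+Y')\le(1-\delta)^2$. ∎

### 3.2 Chebyshev truncation

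Fix $\alpha>0$ and a sign $\sigma$, and write $x=x_0+\sigma h z$. The function which reads off the Laplace transform at the edge is
$$
g(x)=\exp\big(\alpha\sigma N^{2/3}(x-E_\sigma)/s_\sigma\big)=e^{r(z-1)},\qquad r=\alpha hN^{2/3}/s_\sigma .
$$
It has the Chebyshev expansion $\sum_{l\in\mathbb Z}q_lT_{|l|}(z)$, where $q_l=q_{-l}\ge0$ and $\sum q_le^{l\theta}=e^{r(\cosh\theta-1)}$. Set
$$
D=\lceil N^{2/5}\rceil,\qquad f(x)=\sum_{|l|\le D}q_lT_{|l|}(z),\qquad\theta_m=\sqrt m\,N^{-1/3}.
$$

**Lemma 3.2.** *Let $N$ be large.*

1. *If $\theta\le N^{-3/10}$, then $|f-g|\le e^{-N^{1/11}}$ on and inside $\Gamma_\theta$, and $\oint_{\Gamma_\theta}|d(f-g)|\le e^{-N^{1/11}}$.*
2. *For $1\le m\le kD$, on the contour $z=\cos(N^{-1/3}\psi+i\theta_m)$ we have $|dg|\le C^m(1+|\psi|)e^{-\delta\psi^2}d\psi$. Moreover, $\oint_{\Gamma_{\theta_m}}|df|\le C^m$.*

*Proof.* For $\theta=N^{-3/10}$,
$$
\sum_{|l|>D}|l|q_le^{|l|\theta}\le2\theta^{-1}e^{-D\theta+Cr\theta^2}.
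$$
Here $D\theta\ge N^{1/10}$ and $r\theta^2\le CN^{1/15}$, which proves the first item.

The bound on $dg$ follows from $\cos\varphi\cosh\theta-1\le\theta^2-\delta\varphi^2$. With the first item, it gives the bound on $df$ for $m\le N^{1/15}$. For larger $m$, use $\oint|df|\le4\pi De^{Cr\theta_m^2}\le C^m$. ∎

### 3.3 Cumulants and the proof of the main theorem

Fix $k\ge1$ and triples $(\alpha_j,\tau_j,\sigma_j)$, $1\le j\le k$. Let $p_j=p^{\sigma_j}(\tau_j)$ and $c_j=p_j/N$. Let $f_j$ be the polynomial above, built from $\alpha_j,\sigma_j$ and the interval of $\mu_{c_j}$, with $s_{\sigma_j}$ as in (1.1).

A *map* is a connected graph embedded in a closed surface so that the faces are discs. The surface is oriented, except in §5.3. For a function $\Phi(\zeta_1,\dots,\zeta_k)$ write
$$
\langle\Phi\rangle=\int\Phi\prod_j\frac{d(e^{\alpha_j\zeta_j})}{2\pi i},
$$
where each $\zeta_j$ runs upwards along a parabola $\operatorname{Re}\sqrt{\zeta_j}=\text{const}>0$. Put $\Delta_{jj'}=|\tau_j-\tau_{j'}|+\sqrt{\zeta_j}+\sqrt{\zeta_{j'}}$ and
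$$
\mathcal K_k=\frac{\mathbf 1_{k=1}}{2\sqrt\pi\,\alpha_1^{3/2}}-\mathbf 1_{k=2}\langle\log\Delta_{12}\rangle+\sum_{\mathcal D}\frac1{|\operatorname{Aut}\mathcal D|}\Big\langle\prod_{e\in\mathcal D}\Delta_{j(e)j'(e)}^{-1}\Big\rangle .
\tag{3.6}
$$
The sum is over trivalent maps with faces labelled $1,\dots,k$, and $j(e),j'(e)$ are the faces on the two sides of the edge $e$.

**Proposition 3.3.** *The series (3.6) converges. The joint cumulant of $\operatorname{tr}f_1(M_{p_1}),\dots,\operatorname{tr}f_k(M_{p_k})$ tends to $\mathcal K_k$ if all the $\sigma_j$ are equal, and to $0$ otherwise, locally uniformly in the $\alpha_j$. The same holds for the matrices $H(N^{-1/3}\tau_j)$, with $E_\pm=\pm2$ and $s_\pm=1$.*

The proof is given in Section 5.

*Proof of Theorem 1.* We first remove the truncation. For one of the matrices, let $f^+,f^-$ be the polynomials of the two edges with the same value of $r$. Their sum is $2\sum q_lT_{|l|}(z)$, taken over even $l$ with $|l|\le D$. It has three properties:

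- it is at least $-2e^{-N^{1/11}}$ on $[-1,1]$;
- it is non-negative outside $[-1,1]$;
- it is at least $e^{\delta N^{1/15}}$ for $|z|\ge\cosh N^{-3/10}$.

The expectation of its trace is bounded, by Proposition 3.3. So, with probability tending to one, all eigenvalues lie inside $\Gamma_{N^{-3/10}}$. By Lemma 3.2,
$$
\operatorname{tr}f_j(M_{p_j})-S^{\sigma_j}_{\tau_j}(\alpha_j)\to0\quad\text{in probability},\qquad\text{where }S^\sigma_\tau(\alpha)=\sum_ie^{\alpha y_i^\sigma(\tau)}.
$$

In particular each $S^\sigma_\tau(\alpha)$ is tight. Given finitely many times, pass to a subsequence along which the point processes converge jointly in the vague topology. The points with $|y|>L$ contribute at most $e^{-\alpha L/2}(S(\alpha/2)+S(2\alpha))$ to $S(\alpha)$. Hence no point escapes to $+\infty$, and the sums $S(\alpha)$ converge as well.

All moments of the truncated traces are bounded. So the joint cumulants of the limiting sums are those given by Proposition 3.3. The same argument applied to $H$, together with §2.1, shows that the $\mathcal K_k$ are the cumulants of the sums $\sum_ie^{\alpha\mathcal A_i(\tau)}$.

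Thus every subsequential limit has the same mixed moments of these sums as two independent copies of $\mathcal A$. These moments are the Laplace transforms of the moment measures, and so determine them. The moment measures determine the law, because the Airy counts have exponential moments. ∎

## 4 A modification of the moment method

### 4.1 The Wick formula and the two surfaces

Let $J$ be the flip on $\mathbb C^n\otimes\mathbb C^n$. Then
$$
M_p(\nu i,\nu'i')=\frac1N\sum_{t\le p}\ \sum_{\kappa,\kappa'\in[n]}G^t_{\nu\kappa}\,J(\kappa i,\kappa'i')\,\overline{G^t_{\nu'\kappa'}} .
$$
Represent $\operatorname{tr}M_p^l$ by a polygon whose $2l$ sides are the Gaussian factors. Its corners are alternately white, carrying an index $\nu$, and black, carrying an index $t$. The Wick formula glues the sides in pairs, and the cumulant keeps the connected gluings.

So the joint cumulant of the traces $\operatorname{tr}M_{p_j}^{l_j}$ is a sum over bipartite maps with faces $1,\dots,k$, where face $j$ has $l_j$ white corners and one of them is marked. The weight of a map is the product of the following factors.

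- Each white vertex gives $d$, and each edge gives $1/N$.
- Each black vertex gives the least $p_j$ among the adjacent faces.
- Each edge carries an index $\kappa\in[n]$, and each side of an edge carries an index $i\in[n]$. The side index is unchanged at a white corner. At a black corner, $J$ acts on the pair $(\kappa,i)$. Summing over these indices gives $n^\ell$, where $\ell$ is the number of loops along which they are identified.

This is the formula used in [Au, BN, FŚ], written in terms of maps. Let $w(\mathfrak m)$ be the weight of a bipartite map $\mathfrak m$ when all $p_j$ are replaced by $N$. The *rank* of a connected graph is $\rho=\#\text{edges}-\#\text{vertices}+1$.

**Lemma 4.1.** *A bipartite map of rank $\rho$, on a surface which may be non-orientable, satisfies $w(\mathfrak m)\le w_\rho$, where*
$$
w_0=N,\qquad w_1=1,\qquad w_\rho=N^{1-\rho/2}\quad(\rho\ge2).
$$

*Proof.* Let the map have $L$ edges, $B$ black vertices and $k'$ faces. Then $w=d^{1-\rho}n^{B+\ell-L}$.

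Consider three fixed-point-free involutions on the $2L$ sides. The first, $\beta$, exchanges the two sides at a black corner. The second, $\gamma$, does the same at a white corner. The third, $\pi$, is the gluing. The black vertices, white vertices and faces are the orbits of $\langle\beta,\pi\rangle$, $\langle\gamma,\pi\rangle$ and $\langle\beta,\gamma\rangle$, respectively.

The index rules identify the edge index of a side with that of its image under $\gamma'=\beta\gamma\beta$. So the loops are the orbits of $\langle\gamma',\pi\rangle$.

The triple $(\beta,\gamma',\pi)$ generates the same group as $(\beta,\gamma,\pi)$, and $\langle\beta,\gamma'\rangle=\langle\beta,\gamma\rangle$. It therefore defines a second connected closed surface, with Euler characteristic $\mathsf e=B+\ell+k'-L$. Such a surface is orientable exactly when the sides can be two-coloured so that all three involutions change the colour. This condition is the same for the two triples.

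Thus $w=d^{1-\rho}n^{\mathsf e-k'}\le Nd^{-\rho}$. As $d\ge\sqrt N$, this settles the cases $\rho\ne1$. If $\rho=1$, the first surface has Euler characteristic $k'$. Either $k'=2$, or $k'=1$ and both surfaces are non-orientable. In both cases $\mathsf e\le k'$, so $w\le1$. ∎

### 4.2 Removing the trees

Forget the marked corners, give each white corner of face $j$ the weight $1/x_j$, and divide by the order of the automorphism group. The sum over all maps is then the formal series
$$
\Phi=\sum_{l_1,\dots,l_k\ge1}\operatorname{cum}\big(\operatorname{tr}M_{p_1}^{l_1},\dots,\operatorname{tr}M_{p_k}^{l_k}\big)\prod_j\frac{x_j^{-l_j}}{l_j}.
$$
The cumulant in Proposition 3.3 is the coefficient of $\prod x_j^{-1}$ in $\Phi\prod f_j'(x_j)$, plus $Nf_1(0)$ if $k=1$.

Call a map *reduced* if it has no vertex of degree one. Every map which is not a tree arises from a unique reduced map by planting trees in its corners. Fix a face, and drop the index $j$. By induction, a planted tree acts as a scalar on the side index.

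Let $u$ be the total weight of a white corner with all its possible plantings, and let $R$ be that of one tree planted in a white corner. Then $u=1/(x-R)$.

A tree planted in a black corner consists of an edge, a white vertex and a decorated white corner. It has total weight $du/N=\varepsilon u$. A black corner with all its plantings therefore carries the operator
$$
A(u)=J+\varepsilon uJ^2+(\varepsilon u)^2J^3+\dots=\frac{J+\varepsilon u}{1-\varepsilon^2u^2}.
\tag{4.1}
$$
Finally, $R$ is $p/N$ times the partial trace of $A(u)$ over the edge index. This equals $R_c(u)$, so $u$ is the Cauchy transform of $\mu_c$.

We conclude that the trees contribute $N\int f_1\,d\mu_{c_1}$ when $k=1$, including the constant term. The remaining maps may be replaced by reduced maps, with the weight $u_j=u(x_j)$ in the white corners of face $j$ and $A(u_j)$ in its black corners. This step plays the role of the passage to non-backtracking paths in [FS, JS].

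### 4.3 Diagrams

Consider a chain of vertices of degree two, running between faces with parameters $(u,c)$ and $(u',c')$. It acts on the pair of side indices, that is, on $\mathbb C^n\otimes\mathbb C^n$. Let $P$ be the orthogonal projection onto $\sum_ie_i\otimes e_i$.

At a black vertex of the chain, expand both corners by (4.1) and sum over the two edge indices. The term with two flips gives $nP$. The other three terms give $\varepsilon u$, $\varepsilon u'$ and $n\varepsilon^2uu'$ times the identity. Hence one period of the chain, consisting of a white vertex, a black vertex and two edges, carries
$$
Q=aP+bI,
$$
with $a,b$ as in (3.1), formed with $c\wedge c'$. The eigenvalues of $Q$ are $\chi$, which is simple, and $b$.

The reduced maps of rank one are cycles, and have two faces. They contribute
$$
\Phi_\circ=\sum_{l\ge1}\frac{\operatorname{tr}Q^l}l=-\log(1-\chi)-(n^2-1)\log(1-b).
\tag{4.2}
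$$

In a reduced map of higher rank, suppress the vertices of degree two. This is the classical reduction of a map to its scheme [CMS]. The result is a *diagram*: a map with labelled faces, all degrees at least three, and an arbitrary colouring of the vertices in black and white. Summing over the length of the chain, an edge of the diagram carries the operator
$$
\frac{Q(1-Q)^{-1}}{d\,uu'},\qquad\frac{(1-Q)^{-1}}N,\qquad\frac{d\,uu'(1-Q)^{-1}}{N^2},
\tag{4.3}
$$
according as it has zero, one or two black ends.

Let $\Phi_{\mathcal D}$ be the resulting weight of a diagram $\mathcal D$. By Lemma 3.1 it is analytic when each $x_j$ is outside its interval. Only maps with at most $kD$ edges contribute to the coefficient which we need. We have proved:

**Lemma 4.2.** *The cumulant in Proposition 3.3 equals*
$$
\mathbf 1_{k=1}N\int f_1\,d\mu_{c_1}+\oint\Big(\mathbf 1_{k=2}\Phi_\circ+\sum_{\mathcal D}\frac{\Phi_{\mathcal D}}{|\operatorname{Aut}\mathcal D|}\Big)\prod_j\frac{df_j(x_j)}{2\pi i}.
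$$
*The sum is over diagrams with $k$ faces and at most $kD$ edges. The contours are the ellipses $\Gamma_\theta(c_j)$, and $\theta$ may be chosen separately for each term.*

### 4.4 Long edges and clusters

We have
$$
(1-Q)^{-1}=\Lambda P+\frac1{1-b}I,\qquad Q(1-Q)^{-1}=\Lambda P+\frac b{1-b}I,\qquad\Lambda=\frac a{(1-\chi)(1-b)}.
$$
Insert this into (4.3) and expand. Call an edge *long* if the term $\Lambda P$ is chosen on it, and *short* otherwise. This writes $\Phi_{\mathcal D}$ as a sum over *marked* diagrams. Each summand is analytic in the same region as $\Phi_{\mathcal D}$.

Cut every long edge into two *legs*. The resulting components are called *clusters*. A cluster of rank $\rho$ with $\lambda$ legs has at most $3\rho+2\lambda$ edges and legs in total, and $\rho=0$ forces $\lambda\ge3$.

**Lemma 4.3.** *On the contours $\Gamma_\theta$, $0<\theta\le1$, the weight of a marked diagram with $m$ long edges is at most*
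$$
(N\theta)^{-m}\prod_{\text{clusters}}C^{\rho+\lambda}w_\rho
$$
*in absolute value. If $m=0$, replacing $u_1$ by $u_{\sigma_1}(c_1)$ changes the weight by at most $C^\rho w_\rho|u_1-u_{\sigma_1}(c_1)|$.*

*Proof.* Expand each black corner into the two terms of (4.1). We claim that each resulting term is a product of three things: the factors $\Lambda/N$ of the long edges, bounded scalars, and the weights $w$ of bipartite maps, one for each cluster. To see this, make the following replacements.

- A black corner carrying $\varepsilon I$ becomes a corner with a pendant white leaf, which has weight $(d/N)J^2=\varepsilon I$.
- A short edge with one black end carries $N^{-1}I$, and stays an edge.
- A short edge with two black ends carries $dN^{-2}I$. It becomes a path through a white vertex.
- A short edge with no black end carries $\varepsilon^2d^{-1}I$, because $b/(\varepsilon^2uu')$ is bounded. It becomes a path through a black vertex with a pendant white leaf on each side. The weight of that path is $N\cdot N^{-2}\cdot n\varepsilon^2I=\varepsilon^2d^{-1}I$.
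- A long edge with $q\in\{0,1,2\}$ black ends carries $\Lambda N^{-1}\varepsilon^q\,nP$. The operator $nP$ joins the two side indices at each end. So we take out the factor $\Lambda/N$, cut the edge, and end each leg with a leaf of the opposite colour. A black leaf has weight $1$ and a white leaf has weight $\varepsilon$, as required.

These replacements do not change the rank of any cluster. The scalars omitted above are
$$
p_j/N,\qquad u^{\pm1},\qquad(1-\varepsilon^2u^2)^{-1},\qquad(1-b)^{-1},\qquad b/(\varepsilon^2uu').
$$
There are at most $C(\rho+\lambda)$ of them for each cluster. By Lemma 3.1 they are bounded, and $|\Lambda|\le C/\theta$. The first claim now follows from Lemma 4.1.

Each of these scalars is a rational function with bounded coefficients. Its denominator is bounded away from zero both on the contours and at $u_1=u_{\sigma_1}(c_1)$. This gives the second claim. ∎

Call a marked diagram *regular* if it is trivalent and all its edges are long. Equivalently, every cluster has $\rho=0$ and $\lambda=3$.

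**Lemma 4.4.** *Fix $C_0$, and give a marked diagram with $k$ faces and at most $kD$ edges the weight $|\operatorname{Aut}|^{-1}\prod_{\text{clusters}}C_0^{\rho+\lambda}w_\rho$. Then:*

1. *the total weight of those with no long edge is at most $C$;*
2. *the total weight of those with $m\ge1$ long edges is at most $C^mm^{m/3}N^{2m/3}$;*
3. *the irregular diagrams in item 2 have total weight at most $N^{-1/3}C^mm^{m/3}N^{2m/3}$.*

*Proof.* A rooted coloured cluster is determined by a plane spanning tree, with its legs and $2\rho$ further half-edges attached, together with a pairing of these half-edges. So there are at most $C^{\rho+\lambda}\rho^\rho$ such clusters. Since $\rho\le kD=o(\sqrt N)$,
$$
\sum_{1\le\rho\le kD}(C\rho)^\rho w_\rho=O(1).
$$
This proves the first item. It also shows that the clusters with $\lambda\ge1$ legs, rooted at a leg, have total weight $Z_\lambda\le C^\lambda(N\mathbf 1_{\lambda\ge3}+1)$.

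Now let $m\ge1$. Label the $2m$ legs so that legs $2i-1$ and $2i$ form a long edge; there are $2^mm!$ ways to do so. The labelled object is a partition of $[2m]$ with a cluster on each block, together with one of $k!$ labellings of the faces. By the exponential formula, the total weight is at most
$$
k!\,(2m-1)!!\ [z^{2m}]\exp\sum_{\lambda\ge1}Z_\lambda z^\lambda .
$$
Bound the coefficient by evaluating at $z=(m/N)^{1/3}$, which is $o(1)$ since $m\le kD$. The exponent is then at most $Cm$, and the second item follows.

At this value of $z$, the clusters other than those with $(\rho,\lambda)=(0,3)$ contribute at most $C(Nz^4+z)\le Cm^{4/3}N^{-1/3}$ to the exponent. Requiring at least one of them multiplies the bound by this quantity. This gives the third item. ∎

## 5 The main technical statement

### 5.1 Proof of Proposition 3.3 for $M_p$

We evaluate the terms of Lemma 4.2 in turn.

#### 5.1.1 The negligible terms

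For marked diagrams with $m\ge1$ long edges, choose $\theta=\theta_m$. By Lemmas 3.2, 4.3 and 4.4, their total contribution is at most
$$
C^m(N\theta_m)^{-m}m^{m/3}N^{2m/3}=(Cm^{-1/6})^m .
\tag{5.1}
$$
This is summable in $m$, uniformly in $N$. The irregular diagrams carry a further factor $N^{-1/3}$, so together they contribute $O(N^{-1/3})$.

For $m=0$ choose $\theta=\theta_1$. Since $\oint df_1=0$, we may subtract from the integrand its value at $u_1=u_{\sigma_1}(c_1)$. By (3.4) and Lemma 3.2,
$$
\oint|u_1-u_{\sigma_1}(c_1)|\,|df_1|=O(N^{-1/3}).
$$
So these diagrams contribute $O(N^{-1/3})$, by Lemmas 4.3 and 4.4. The same argument disposes of the term $(n^2-1)\log(1-b)$ in (4.2). That term is bounded and Lipschitz in $u_1$, because $b$ contains the factor $\varepsilon^2$.

By (5.1), it remains to find the limits of the trees, of each fixed regular diagram, and of the term $-\log(1-\chi)$. In these terms $f_j$ may be replaced by the exponential $g_j$, by Lemma 3.2.

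#### 5.1.2 The trees

Substitute $x_j=E_{\sigma_j}(c_j)+\sigma_js_{\sigma_j}N^{-2/3}\zeta_j$, so that $g_j=e^{\alpha_j\zeta_j}$. By (3.4), the density of $N\mu_{c_1}$ in the variable $\zeta_1<0$ tends to $\sqrt{|\zeta_1|}/\pi$, and it is bounded by a constant multiple of this function. Hence
$$
N\int g_1\,d\mu_{c_1}\to\frac1{2\sqrt\pi\,\alpha_1^{3/2}} .
$$

#### 5.1.3 The regular diagrams

In the variables $\zeta_j$, the ellipses $\Gamma_{\theta_m}$ converge to parabolas as in (3.6). Here we pass to a subsequence along which the ratios $h/s_\sigma$ converge; the value of (3.6) does not depend on the choice of parabolas. The weight of a fixed regular diagram is bounded on the contours, by Lemma 4.3. So by Lemma 3.2 it suffices to find its pointwise limit.

Suppose first that all the signs equal $\sigma$, and abbreviate $u_*=u_\sigma(c)$ and $s=s_\sigma$. We claim that, on an edge between faces $j$ and $j'$,
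$$
1-\chi=u_*^2s^2N^{-1/3}\big(\Delta_{jj'}+o(1)\big).
\tag{5.2}
$$
Write $\chi=(c_j\wedge c_{j'})\chi_1(u_j,u_{j'})$, where $\chi_1$ is symmetric and analytic. It equals $1/c_j$ on the diagonal at $u_\sigma(c_j)$, and $u_\sigma(c_j)-u_\sigma(c_{j'})=O(N^{-1/3})$. So at the pair of critical points,
$$
\chi=\frac{c_j\wedge c_{j'}}{\sqrt{c_jc_{j'}}}+O(N^{-2/3})=1-\frac{|c_j-c_{j'}|}{2c}+O(N^{-2/3}).
$$
By (1.1), $|c_j-c_{j'}|/2c=u_*^2s^2N^{-1/3}|\tau_j-\tau_{j'}|+O(N^{-1})$. By (3.3), each partial derivative of $\chi$ at this pair equals $\sigma u_*^2s^3+o(1)$. Combining these facts with (3.4) gives (5.2). Since $a=\chi-b$, we also get $\Lambda=(1+o(1))/(1-\chi)$.

Next we collect the factors at the vertices. By (4.3), a long edge gives $\Lambda/N$, joins the side indices at both ends, and, up to a factor $1+o(1)$, gives $1/u_*$ at each white end and $\varepsilon u_*$ at each black end. So a white vertex has weight
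$$
d\cdot n\cdot u_*^3\cdot u_*^{-3}=N,
$$
and a black vertex has weight
$$
cN(\varepsilon u_*)^3\operatorname{tr}A(u_*)^3=Nu_*^3R_c''(u_*)/2 ,
$$
both up to $o(N)$. The last equality follows from $R_c=c\varepsilon\operatorname{tr}A$ and $A'=\varepsilon A^2$. Summing over the two colours, a vertex has weight
$$
Nu_*^3K_c''(u_*)/2=N|u_*|^3s^3 .
$$
A trivalent diagram has $2q$ vertices and $3q$ edges for some $q$. Its weight is therefore asymptotic to
$$
\big(N|u_*|^3s^3\big)^{2q}\prod_e\frac{N^{-2/3}}{u_*^2s^2\,\Delta_{j(e)j'(e)}}=\prod_e\Delta_{j(e)j'(e)}^{-1}.
$$
All dependence on $n$ and $c$ has cancelled, and we obtain the corresponding term of (3.6). The series converges by (5.1).

If the signs are not all equal, some edge separates faces of opposite signs. By (3.3),
$$
1-\chi_c(u_+,u_-)=|u_+u_-|\,\frac{E_+-E_-}{u_+-u_-}\ge\delta .
\tag{5.3}
$$
On that edge $\Lambda$ stays bounded, instead of having order $N^{1/3}$. So the weight of the diagram tends to zero.

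#### 5.1.4 The cycles

We integrate $-\log(1-\chi)$ over the contours $\Gamma_{\theta_1}$, where constants may be subtracted.

For equal signs, subtract $-\log(u_*^2s^2N^{-1/3})$. In the notation of Lemma 3.2, the difference is at most $C\log(2+|\psi_1|+|\psi_2|)$ in absolute value. By (5.2) it tends to $-\log\Delta_{12}$.

For opposite signs, subtract the value at the critical points. By (5.3), the difference tends to zero pointwise and is bounded in a fixed neighbourhood of the two edges. Elsewhere it is $O(\log N)$, and there $|dg_1||dg_2|$ has exponentially small mass.

Dominated convergence completes the proof for $M_p$.

### 5.2 The Gaussian matrix

For the matrices $H(N^{-1/3}\tau_j)$, the Wick formula is a sum over uncoloured maps. A vertex has weight $N$, and a corner of face $j$ has weight $1/x_j$. An edge between faces $j,j'$ has weight $\eta/N$, where $\eta=\exp(-N^{-1/3}|\tau_j-\tau_{j'}|)$.

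Removing the trees gives $u=1/(x-u)$. So $K(u)=1/u+u$, $u_\pm=\pm1$ and $s_\pm=1$. Put $\chi=\eta\,uu'$; on $\Gamma_\theta$ we have $|\chi|\le e^{-2\theta}$. The cycles give $-\log(1-\chi)$. In a diagram, every edge is long and has weight $\eta/(N(1-\chi))$, and every cluster is a single vertex of weight at most $N$ in absolute value.

Thus the bounds of Lemmas 4.3 and 4.4 apply, and (5.2) holds with $u_*^2s^2=1$. The argument of §5.1 gives the same limit. ∎

### 5.3 Proof of Theorem 1$^\#$

Take all $\tau_j=0$. In the real case, the Wick formula allows all gluings which respect the colours of the corners. The sum then runs over bipartite maps on all closed surfaces, with the factor $2^k/|\operatorname{Aut}|$. The same description, with uncoloured maps, holds for the Gaussian Orthogonal Ensemble.

Since $J$ is symmetric, the weight of a corner does not depend on the direction in which it is traversed. So the weights of the trees and chains are unchanged, except that a twisted edge also exchanges its two side indices. This exchange commutes with $Q$ and fixes the range of $P$.

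Lemma 4.1 was proved for all surfaces, so Lemma 4.3 is unchanged. In Lemma 4.4, the choice of twists affects only the constants.

There are now two kinds of cycles. The two-sided ones contribute $2\Phi_\circ$ when $k=2$. The one-sided ones contribute, when $k=1$,
$$
\sum_{l\ge1}\frac{\operatorname{tr}(Q^lJ)}{2l}=-\frac12\log(1-\chi)-\frac{n-1}2\log(1-b),\qquad u'=u.
$$
The last term is negligible, as in §5.1.1. The remaining cycle terms have the same form as those of the orthogonal ensemble.

Hence §5.1 shows that the cumulants at each edge have the same limits as for that ensemble, and that the mixed cumulants tend to zero. The deduction in §3.3, with the facts about Airy$_1$ from §2.1, completes the proof. The proof of Corollary 1.1 is unchanged. ∎

## 6 Concluding remarks

#### 6.1 Small environments

We assumed that $p$ is comparable to $N$, which covers the whole PPT transition. For $n=d$ and bounded $p$, the moments count meanders [FŚ], and our estimates do not apply. It would be interesting to know how slowly $p$ may grow before the Tracy–Widom law fails.

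#### 6.2 Several cuts

A state of three or more parties can be transposed across several cuts. It is natural to expect that, for large subsystems, the corresponding smallest eigenvalues are asymptotically independent. Lemma 4.1 uses a tensor factor of dimension at least $\sqrt N$ which is never transposed, so this question needs a further argument.

#### 6.3 Functional convergence

Theorem 1 concerns finite-dimensional distributions. We have not proved tightness in the space of continuous functions of $\tau$.
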